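\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=400pt,tmargin=1.2in,bmargin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\rstr}{{\restriction}}
\newcommand{\elli}{\ell_\infty}
\newcommand{\seq}[2]{\langle#1\colon #2\rangle}
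\newcommand{\trnorm}[1]{{|\kern-0.2ex|\kern-0.2ex|#1|\kern-0.2ex|\kern-0.2ex|}}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\word}{word}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A Grothendieck space $C(K)$ with a LUR renorming]{A Grothendieck space $C(K)$ with a locally uniformly rotund renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct in \textsf{ZFC} an infinite separable compact space $K$ such that $C(K)$ is a Grothendieck space and has an equivalent pointwise lower semicontinuous locally uniformly rotund norm. This answers a question of Manev, Sobota, and Zdomskyy. We also find in \textsf{ZFC} a space $C(L)$ of density at most $\min\{\omega_3,\non(\mM)\}$ which has no strictly convex and no sequentially Kadets--Klee renorming.
\end{abstract}

\maketitle

\section{Introduction}

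Let $(X,\|\cdot\|)$ be a real Banach space with unit sphere $S_X$. The following properties of its norm will concern us. The norm is:
\begin{itemize}[itemsep=1mm]
\item \textit{strictly convex}, if $S_X$ contains no non-degenerate segment,
\item \textit{locally uniformly rotund} (\textit{LUR}), if $x,x_n\in S_X$ and $\|x+x_n\|\to2$ imply $\|x-x_n\|\to0$,
\item \textit{weakly midpoint locally uniformly rotund} (\textit{wMLUR}), if $x\in S_X$ and $\|x\pm y_n\|\to1$ imply that $y_n\to0$ weakly,
\item \textit{Kadets--Klee} (\textit{KK}), if the weak and norm topologies agree on $S_X$, and \textit{sequentially Kadets--Klee} (\textit{SKK}), if they have the same convergent sequences there.
\end{itemize}
A LUR norm has all the other listed properties; see \cite{DGZ93} for the general theory. The space $X$ is \textit{Grothendieck} if weak* convergent sequences in $X^*$ converge weakly; see the survey \cite{GK21}.

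Reflexive spaces are Grothendieck and have LUR renormings. For non-reflexive spaces the two properties are hard to combine. The classical constructions of LUR norms use structure such as weakly compact generation or a suitable Markushevich basis, and a Grothendieck space with either of these is reflexive (see \cite{GK21,Joh70}). Moreover, the Grothendieck property of a space $C(K)$ is usually derived from some form of completeness of the algebra of clopen subsets of $K$, and the same completeness rules out good norms. Thus $\elli$ has no LUR or KK renorming, by results of Lindenstrauss and Troyanski (see \cite{DGZ93}). Alexandrov and Babev \cite{AB88} showed that it has no wMLUR renorming, and that neither has Haydon's Grothendieck space without copies of $\elli$ from \cite{Hay81}; for related examples see \cite{HZ89,Mir04}. Alexandrov later excluded wMLUR and SKK renormings whenever the clopen algebra has the Subsequential Interpolation Property (see \cite[Section 5.1]{MSZ26}). Recently Manev, Sobota, and Zdomskyy \cite{MSZ26} showed that such obstructions survive side-by-side Sacks forcing. In this way they obtained a consistent Grothendieck space $C(K)$ of density $\omega_1<\frakc$ with no strictly convex or SKK renorming.

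All this leads to the following problem. It is posed in \cite[Question 5.11]{MSZ26}, where it is linked to questions in \cite{AB88} and in Alexandrov's later work.

\begin{question*}
Can an infinite-dimensional Grothendieck space $C(K)$ have an equivalent LUR norm, or at least an equivalent wMLUR, KK, or SKK norm?
\end{question*}

We show that it can, without any additional axioms.

\begin{maintheorem*}
For every infinite cardinal $\kappa$ with $\kappa^\omega=\kappa$ there is a totally disconnected compact space $K$ of weight $\kappa$ such that $C(K)$ is Grothendieck and has an equivalent pointwise lower semicontinuous LUR norm.

For $\kappa=\frakc$ the space $K$ is separable, so that $C(K)$ is isometric to a closed subalgebra of $\elli$, and $C(K)$ has both $\elli$ and $\elli/c_0$ as quotients.
\end{maintheorem*}

The space $K$ is a closed subset of a Cantor cube $2^\Gamma$. As in the constructions of Haydon \cite{Hay81} and Talagrand \cite{Tal80}, we add clopen sets which prevent disjointly supported sequences of measures from converging. Each such set is given by a new coordinate, whose value is prescribed on countably many clopen sets and is left free elsewhere (cf.\ the push-out iterations in \cite{AvB11}). The new idea is to prescribe the value only at points where a certain binary word belongs to a nowhere dense tree. The word is stored, with many repetitions, on an auxiliary block of coordinates. This restriction costs little measure, since every sequence of probabilities has a subsequence almost concentrated on one nowhere dense tree. On the other hand, a point whose words avoid the tree keeps this property when a bounded number of coordinates is changed, provided the words are long. As a result, countably many Hamming balls in $2^\Gamma$ suffice to locate the coordinates on which a continuous function essentially depends, and this yields the norm.

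We also contribute to the main topic of \cite{MSZ26}, the least density of a space $C(L)$ without good renormings. Theorem \ref{thm:small} gives in \textsf{ZFC} a space of density at most $\min\{\omega_3,\non(\mM)\}$ with no strictly convex and no SKK renorming, however large $\frakc$ may be. It answers Questions 5.5 and 5.7 of \cite{MSZ26}. Its proof combines Haydon's analysis of trees \cite{Hay90,Hay99} with combinatorial arguments of Shelah \cite{She91,She94}, and is independent of the proof of Main Theorem.

\section{Preliminaries}

Compact spaces are Hausdorff. We identify $n\in\omega$ with $\{0,\ldots,n-1\}$. The weight of a space $K$ is denoted by $w(K)$; for infinite compact $K$ it equals the density of $C(K)$. The Stone space of a Boolean algebra $\aA$ is $St(\aA)$. The cardinal $\non(\mM)$ is the least size of a non-meagre subset of $\omega^\omega$. Every non-empty Polish space has a non-meagre subset of size at most $\non(\mM)$.

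\subsection{Cantor cubes}

For $x,y,p\in2^\Gamma$ and $m\in\omega$ put
\[\Delta(x,y)=\{\gamma\in\Gamma\colon x(\gamma)\neq y(\gamma)\},\qquad H(p,m)=\{y\in2^\Gamma\colon|\Delta(y,p)|\le m\}.\]
For $E\sub\Gamma$ let $x_E^p$ be the point equal to $x$ on $E$ and to $p$ outside $E$. If $E$ is finite, then $x_E^p\in H(p,|E|)$. A set $A\sub2^\Gamma$ is \textit{determined by} $E$ if the relation $x\in A$ depends only on $x\rstr E$. The clopen sets are exactly those determined by finite sets.

For a non-empty closed $K\sub2^\Gamma$, $U\sub\Gamma$, and $f\in C(K)$ put
\[\osc_U(f)=\sup\{|f(x)-f(x')|\colon x,x'\in K,\ x\rstr U=x'\rstr U\}.\]
This is a pointwise lower semicontinuous (in short, \textit{pointwise lsc}) seminorm. By compactness, for every $f$ and $\eps>0$ there is a finite $B\sub\Gamma$ with $\osc_B(f)\le\eps$.

A \textit{nowhere dense tree} is a set $T\sub2^{<\omega}$, closed under initial segments, such that every $\sigma\in2^{<\omega}$ has an extension outside $T$. A finite union of nowhere dense trees is again such a tree.

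\subsection{Seminorms and measures}

For a seminorm $\theta$ write
\[Q_\theta(f,g)=2\theta(f)^2+2\theta(g)^2-\theta(f+g)^2.\]
We have $Q_\theta(f,g)\ge(\theta(f)-\theta(g))^2\ge0$, and $\theta^2=\sum_jc_j\theta_j^2$ implies $Q_\theta=\sum_jc_jQ_{\theta_j}$. If $\theta(f)=|f(x)|$, then $Q_\theta(f,g)=(f(x)-g(x))^2$. A norm $\theta$ is LUR provided that $Q_\theta(f,f_n)\to0$ implies $\theta(f-f_n)\to0$.

We identify $C(K)^*$ with the space of signed Radon measures on $K$. The next statement is the Kadets--Pe\l czy\'nski--Rosenthal subsequence splitting lemma combined with the Dunford--Pettis theorem (see \cite[Section 5.2]{AK06}), applied in the subspace $L_1\big(\sum_n2^{-n}|\mu_n|\big)$ of $C(K)^*$.

\begin{lemma}\label{lem:splitting}
Every bounded sequence $\seq{\mu_n}{n\in\omega}$ in $C(K)^*$ has a subsequence of the form $\mu_{n_k}=\nu_k+\vartheta_k$, where the measures $\nu_k$ are concentrated on pairwise disjoint Borel sets and the measures $\vartheta_k$ converge weakly.\hfill$\Box$
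\end{lemma}

\section{Technical lemmas}

This section contains a renorming criterion, two facts about measures, the definition of our compact spaces, and a lemma on trees needed only for Theorem \ref{thm:small}.

\subsection{A renorming criterion}

The first lemma is a version of Deville's lemma \cite[Lemma VII.1.1]{DGZ93}. We include the short proof.

\begin{lemma}\label{lem:deville}
Let $\varphi_i,\psi_i$ $(i\in J\neq\emptyset)$ be pointwise lsc seminorms on $C(K)$, all bounded by one multiple of $\|\cdot\|_\infty$. There is a continuous pointwise lsc seminorm $\theta$ with the following property. If $Q_\theta(f,f_n)\to0$ and $\delta>0$, then for every sufficiently large $n$ there is $i\in J$ such that
\[\varphi_i(f)>\sup_{j\in J}\varphi_j(f)-\delta\quad\text{and}\quad Q_{\psi_i}(f,f_n)<\delta.\]
\end{lemma}
\begin{proof}
For $k\ge1$ put $\theta_{i,k}^2=\varphi_i^2+\psi_i^2/k$ and $\theta_k=\sup_i\theta_{i,k}$, and let $\theta^2=\sum_{k\ge1}2^{-k}\theta_k^2$. Assume that $Q_\theta(f,f_n)\to0$ and fix $k$ with $\sup_j\psi_j(f)^2/k<\delta^2$. Then $Q_{\theta_k}(f,f_n)\to0$. Choose $i_n\in J$ with $\theta_{i_n,k}(f+f_n)^2>\theta_k(f+f_n)^2-2^{-n}$. We get
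\[Q_{\theta_k}(f,f_n)+2^{-n}\ge2\big(\theta_k(f)^2-\theta_{i_n,k}(f)^2\big)+Q_{\varphi_{i_n}}(f,f_n)+\tfrac1kQ_{\psi_{i_n}}(f,f_n).\]
The three terms on the right are non-negative, so each tends to $0$. Hence $Q_{\psi_{i_n}}(f,f_n)\to0$ and $\liminf_n\varphi_{i_n}(f)^2>\sup_j\varphi_j(f)^2-\delta^2$. It follows that $i=i_n$ works for all large $n$.
\end{proof}

\begin{definition}\label{def:ft}
A non-empty closed set $K\sub2^\Gamma$ has the \textit{Finite Testing Property} (in short, \textit{(FT)}) if there are a map $r\colon2^\Gamma\to K$, not necessarily continuous, and a countable set $P\sub2^\Gamma$ such that for every finite $B\sub\Gamma$ one can find $p\in P$ and finite sets $E,F\sub\Gamma$ satisfying:
\begin{enumerate}[(T1),itemsep=1mm]
\item $r(x_E^p)\rstr B=x\rstr B$ for every $x\in K$,
\item $r(y)\rstr B=r(z)\rstr B$ whenever $y,z\in H(p,|E|)$ and $y\rstr F=z\rstr F$.
\end{enumerate}
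\end{definition}

The general strategy of the next proof, obtaining a LUR norm by locating a finite set of coordinates which controls a given function, comes from \cite{HMO07,MMOT10}.

\begin{proposition}\label{prop:criterion}
If $K\sub2^\Gamma$ has property (FT), then $C(K)$ has an equivalent pointwise lsc LUR norm.
\end{proposition}
\begin{proof}
Let $r$ and $P$ witness (FT). For $p\in P$, $m\in\omega$, and $k\ge1$ let $J_{p,m,k}$ consist of all sequences $i=\seq{(y_j,z_j)}{j<k}$ of pairs of points of $H(p,m)$ for which the sets $\Delta(y_j,z_j)$ are pairwise disjoint. We allow $y_j=z_j$, so $J_{p,m,k}\neq\emptyset$. For such $i$ put $U_i=\bigcup_{j<k}\Delta(y_j,z_j)$. Since $|U_i|\le2mk$, there is a set $S_i\sub K$ with $|S_i|\le2^{2mk}$ such that every point of $K$ agrees on $U_i$ with a point of $S_i$. Define
\[\varphi_i(f)=\sum_{j<k}\big|f(r(y_j))-f(r(z_j))\big|,\qquad\psi_i(f)^2=\osc_{U_i}(f)^2+\sum_{x\in S_i}f(x)^2.\]
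For fixed $p,m,k$ these seminorms satisfy the assumptions of Lemma \ref{lem:deville}. Let $\theta_{p,m,k}$ be the resulting seminorm and put
\[\trnorm{f}^2=\|f\|_\infty^2+\sum_{p,m,k}c_{p,m,k}\,\theta_{p,m,k}(f)^2,\]
where the numbers $c_{p,m,k}>0$ are so small that the countable sum is always at most $\|f\|_\infty^2$. This is an equivalent pointwise lsc norm.

Assume that $Q_{\trnorm{\cdot}}(f,f_n)\to0$ and let $0<\eps<1$. Choose a finite $B$ with $\osc_B(f)\le\eps$, take $p,E,F$ as in Definition \ref{def:ft}, and set $m=|E|$. Write
\[a_k=\sup\{\varphi_i(f)\colon i\in J_{p,m,k}\}.\]
In any member of $J_{p,m,k}$, at most $|F|$ of the sets $\Delta(y_j,z_j)$ meet $F$. By (T2), each of the remaining pairs contributes at most $\eps$ to $\varphi_i(f)$. So $a_k\le2|F|\|f\|_\infty+k\eps$ for all $k$. Consequently, we can fix $k$ such that $a_{k+1}<a_k+2\eps$.

Since $Q_{\theta_{p,m,k}}(f,f_n)\to0$, for every large $n$ there is $i\in J_{p,m,k}$ with
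\[\varphi_i(f)>a_k-\eps\quad\text{and}\quad Q_{\psi_i}(f,f_n)<\eps^2.\]
We claim that $\osc_{U_i}(f)\le5\eps$. Let $x,x'\in K$ agree on $U_i$. The points $y=x_E^p$ and $z=(x')_E^p$ lie in $H(p,m)$, and $\Delta(y,z)\cap U_i=\emptyset$. Appending the pair $(y,z)$ to $i$ gives a member of $J_{p,m,k+1}$, so
\[\big|f(r(y))-f(r(z))\big|\le a_{k+1}-\varphi_i(f)<3\eps.\]
By (T1), $|f(x)-f(r(y))|\le\eps$ and $|f(x')-f(r(z))|\le\eps$. The claim follows.

Finally,
\[\eps^2>Q_{\psi_i}(f,f_n)\ge\big(\osc_{U_i}(f)-\osc_{U_i}(f_n)\big)^2+\sum_{x\in S_i}\big(f(x)-f_n(x)\big)^2.\]
Thus $\osc_{U_i}(f_n)\le6\eps$ and $|f-f_n|\le\eps$ on $S_i$. By the choice of $S_i$, we get $\|f-f_n\|_\infty\le12\eps$ for all large $n$. Hence the norm is LUR.
\end{proof}

\subsection{Two lemmas on measures}

The first of these is a routine disjointification.

\begin{lemma}\label{lem:disjoint}
Let $\lambda_n$ $(n\in\omega)$ be Radon probabilities on $2^\Gamma$ concentrated on pairwise disjoint Borel sets, and let $\eps>0$. There are $n_0<n_1<\cdots$ and pairwise disjoint clopen sets $A_k$ such that $\lambda_{n_k}(A_k)>1-\eps$ for all $k$.
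\end{lemma}
\begin{proof}
Choose pairwise disjoint compact sets $R_n$ with $\lambda_n(R_n)>1-\eps/2$, and a weak* cluster point $\lambda$ of the sequence. Note that $\lambda(R_n)\to0$. We recursively find $n_k$ and clopen sets $V_k\supseteq R_{n_k}$ with $\lambda(V_k)<\eps2^{-k-2}$. At step $k$ the clopen set $W_k=\bigcup_{j<k}V_j$ satisfies $\lambda(W_k)<\eps/2$, so $\lambda_n(W_k)<\eps/2$ for infinitely many $n$. Among these pick $n_k$, larger than the earlier indices, with $\lambda(R_{n_k})<\eps2^{-k-2}$. Regularity of $\lambda$ provides $V_k$. The sets $A_k=V_k\sm W_k$ are as required.
\end{proof}

\begin{lemma}\label{lem:nwd}
Let $\lambda_n$ $(n\in\omega)$ be probabilities on the countable set $2^{<\omega}$, and let $\eps>0$. There is a nowhere dense tree $T$ such that $\lambda_n(T)\ge1-\eps$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Write $2^{<\omega}=\{\sigma_j\colon j\in\omega\}$ and let $O(\tau)$ be the set of all extensions of $\tau$ in $2^{<\omega}$, including $\tau$. We construct $\tau_j\supseteq\sigma_j$ and infinite sets $\omega=M_0\supseteq M_1\supseteq\cdots$ so that $M_{j+1}$ contains the set $F_j$ of the first $j$ elements of $M_j$, and
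\[\lambda_n(O(\tau_j))\le\eps2^{-j-1}\quad\text{for all }n\in M_{j+1}.\]
Given $M_j$, fix $N\ge(j+1)2^{j+1}/\eps$ pairwise incomparable extensions of $\sigma_j$. For each $n\in M_j$ the measure $\lambda_n+\sum_{l\in F_j}\lambda_l$ has total mass $j+1$, so it gives mass at most $(j+1)/N$ to $O(\tau)$ for one of these extensions $\tau$. Some extension $\tau_j$ serves infinitely many $n\in M_j$. Let $M_{j+1}$ consist of these $n$ and of $F_j$.

We have $F_j\sub F_{j+1}$ for all $j$, so $M=\bigcap_jM_j$ is infinite. The set $T=2^{<\omega}\sm\bigcup_jO(\tau_j)$ is a nowhere dense tree, and $\lambda_n(T)\ge1-\eps$ for $n\in M$.
\end{proof}

\subsection{The spaces $K_\kappa$}\label{sec:construction}

Fix an infinite cardinal $\kappa=\kappa^\omega$. We recursively define pairwise disjoint sets $\Lambda_\xi$ $(\xi<\omega_1)$, called \textit{layers}, and write $\Gamma_\xi=\bigcup_{\zeta<\xi}\Lambda_\zeta$ and $\Gamma=\Gamma_{\omega_1}$. Let $\Lambda_0$ be a set of size $\kappa$. For $\xi>0$ the layer $\Lambda_\xi$ consists of two disjoint parts.

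\medskip

\textit{Blocks.} A \textit{label} of rank $\xi$ is a triple $t=(\xi,D,\ell)$, where $D\sub\Gamma_\xi$ is finite and $1\le\ell<\omega$. We write $D(t)=D$ and $\ell(t)=\ell$. For each such $t$ we include in $\Lambda_\xi$ the finite set
\[I(t)=\{t\}\times\ell\times(2\ell+1),\]
called a \textit{block}, and we put $I^+(t)=I(t)\cup D(t)$. If $x$ is a $\{0,1\}$-valued function whose domain contains $I(t)$, then $\word_t(x)$ is the binary sequence of length $\ell$ whose $j$-th term is the majority value among $x(t,j,0),\ldots,x(t,j,2\ell)$.

\medskip

\textit{Rules.} A \textit{rule} of rank $\xi$ is a triple $\eta=\big(\xi,T,\seq{(t_k,C_{k,0},C_{k,1})}{k\in\omega}\big)$ such that:
\begin{enumerate}[(R1),itemsep=1mm]
\item $T$ is a nowhere dense tree, and each $t_k$ is a label of rank less than $\xi$ with $\ell(t_k)\ge k$,
\item the sets $C_{k,i}$ $(k\in\omega,\ i\in2)$ are pairwise disjoint, possibly empty, subsets of $2^{\Gamma_\xi}$, and $C_{k,i}$ is determined by $I^+(t_k)$,
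\item $\word_{t_k}(x)\in T$ for every $x\in C_{k,0}\cup C_{k,1}$.
\end{enumerate}
Every rule of rank $\xi$ is included in $\Lambda_\xi$ as a single coordinate. We denote its components by $T^\eta$, $t_k^\eta$, and $C_{k,i}^\eta$.

\medskip

Since $\kappa^\omega=\kappa$, we have $|\Gamma|=\kappa$. We identify subsets of $2^{\Gamma_\xi}$ with the corresponding cylinders in $2^\Gamma$; the sets $C_{k,i}^\eta$ are then clopen. Define the closed set
\[K=K_\kappa=\big\{x\in2^\Gamma\colon x(\eta)=i\text{ for all rules }\eta\text{ and all }k,i\text{ with }x\in C_{k,i}^\eta\big\}.\]
For $y\in2^\Gamma$ define $r(y)\in2^\Gamma$ by recursion on the layers. If $\gamma\in\Lambda_\xi$ is a rule and $r(y)\rstr\Gamma_\xi\in C_{k,i}^\gamma$ for some $k$ and $i$, put $r(y)(\gamma)=i$. In all other cases put $r(y)(\gamma)=y(\gamma)$. By (R2) this is unambiguous, and $r(y)\in K$. The map $r$ changes only coordinates which are rules. In particular, $\word_t(r(y))=\word_t(y)$ for every label $t$, and $K$ projects onto $2^{\Lambda_0}$. Hence $w(K)=\kappa$.

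For $s\in2^\omega$ define $p_s\in2^\Gamma$ by $p_s(t,j,l)=s(j)$ on the blocks and $p_s(\gamma)=0$ at all other coordinates. By the definition of majority,
\begin{equation}\label{eq:code}
|\Delta(y,p_s)\cap I(t)|\le\ell(t)\quad\Longrightarrow\quad\word_t(y)=s\rstr\ell(t).
\end{equation}

Let $E\sub\Gamma$ be finite. We say that $y\in2^\Gamma$ is \textit{quiet over} $E$ if $\word_t(y)\notin T^\eta$ whenever $\eta\in E$ is a rule, $t=t_k^\eta$ for some $k$, and $I^+(t)\not\sub E$.

\begin{lemma}\label{lem:quiet}
Let $y$ be quiet over $E$.
\begin{enumerate}[(i),itemsep=1mm]
\item If $x\in K$ and $x\rstr E=y\rstr E$, then $r(y)\rstr E=x\rstr E$.
\item If $z$ is quiet over $E$ and $z\rstr E=y\rstr E$, then $r(y)\rstr E=r(z)\rstr E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\eta\in E$ is a rule of rank $\xi$ and $r(y)\in C_{k,i}^\eta$, and let $t=t_k^\eta$. By (R3), $\word_t(y)=\word_t(r(y))\in T^\eta$. As $y$ is quiet, $I^+(t)\sub E$. Therefore $C_{k,i}^\eta$ is determined by $E\cap\Gamma_\xi$. The same observation applies to $z$ in (ii).

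We prove both statements by induction on the layers. Assume that the required equality holds on $E\cap\Gamma_\xi$. It is trivial at the coordinates in $E\cap\Lambda_\xi$ which are not rules, so let $\eta\in E\cap\Lambda_\xi$ be a rule.

(i) If $r(y)\in C_{k,i}^\eta$ for some $k,i$, then $x\in C_{k,i}^\eta$ by the observation. Since $x\in K$, we get $x(\eta)=i=r(y)(\eta)$. Otherwise $r(y)(\eta)=y(\eta)=x(\eta)$.

(ii) If one of $r(y),r(z)$ lies in some $C_{k,i}^\eta$, then so does the other, and both take the value $i$ at $\eta$. Otherwise $r(y)(\eta)=y(\eta)=z(\eta)=r(z)(\eta)$.
\end{proof}

The next lemma supplies quiet points. It is here that we use nowhere density, and the fact that the set $D(t)$ lies in layers below the block $I(t)$.

\begin{lemma}\label{lem:closure}
Let $B\sub\Gamma$ be finite, $\sigma\in2^{<\omega}$, and $m\in\omega$. There are a finite set $E$ with $B\sub E\sub\Gamma$ and $\tau\in2^{<\omega}$ extending $\sigma$ such that, for every $s\in2^\omega$ extending $\tau$, the following points are quiet over $E$:
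\begin{enumerate}[(i),itemsep=1mm]
\item all points $x_E^{p_s}$, where $x\in2^\Gamma$,
\item all points of $H(p_s,m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $m$. We show by induction on $\xi\le\omega_1$ that for every finite $B\sub\Gamma_\xi$ and every $\sigma$ there are a finite $E$ with $B\sub E\sub\Gamma_\xi$ and $\tau\supseteq\sigma$ such that:
\begin{enumerate}[(a),itemsep=1mm]
\item if a block $I(t)$ meets $E$, then $I^+(t)\sub E$,
\item for each rule $\eta\in E$ there is $N$ with $m\le N\le|\tau|$ such that $\tau\rstr N\notin T^\eta$ and $I(t_k^\eta)\sub E$ for all $k<N$.
\end{enumerate}
The case $\xi=0$ is trivial, and so is the limit case, since $B$ is finite. Let $B\sub\Gamma_{\xi+1}$ and put $B'=B\cap\Lambda_\xi$. Let $E'\sub\Lambda_\xi$ be the union of $B'$ and of all blocks meeting $B'$. Choose $\sigma'\supseteq\sigma$ of length $N\ge m$ which lies outside $T^\eta$ for each of the finitely many rules $\eta\in B'$. The set
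\[(B\cap\Gamma_\xi)\cup\bigcup\{D(t)\colon I(t)\cap B'\neq\emptyset\}\cup\bigcup\{I(t_k^\eta)\colon\eta\in B'\text{ is a rule},\ k<N\}\]
is a finite subset of $\Gamma_\xi$. Applying the inductive hypothesis to this set and to $\sigma'$, we get $E''\sub\Gamma_\xi$ and $\tau\supseteq\sigma'$. Then $E=E'\cup E''$ and $\tau$ satisfy (a) and (b). This completes the induction.

Now let $E$ and $\tau$ satisfy (a) and (b), and let $s\supseteq\tau$. Suppose that $\eta\in E$ is a rule, $t=t_k^\eta$, and $I^+(t)\not\sub E$. By (a), $I(t)\cap E=\emptyset$. If $N$ is the number given by (b) for $\eta$, it follows that $k\ge N$. By (R1), $\ell(t)\ge N\ge m$. Hence $s\rstr\ell(t)$ extends $\tau\rstr N$ and so does not belong to $T^\eta$. A point $y$ of type (i) agrees with $p_s$ on $I(t)$, and a point $y$ of type (ii) differs from $p_s$ in at most $\ell(t)$ coordinates. In both cases \eqref{eq:code} gives $\word_t(y)=s\rstr\ell(t)\notin T^\eta$.
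\end{proof}

The last lemma on $K$ is our substitute for the subsequential completeness properties. It is only approximate, and it says nothing about the set $G$ outside the sets $A_{n_k}$.

\begin{lemma}\label{lem:separation}
Let $\lambda_n$ $(n\in\omega)$ be Radon probabilities on $2^\Gamma$ concentrated on $K$. Let $B_n\sub A_n\sub2^\Gamma$ be clopen sets, with the sets $A_n$ pairwise disjoint, and let $\eps>0$. There are $n_0<n_1<\cdots$ and a clopen set $G\sub2^\Gamma$ such that
\[\lambda_{n_k}\big((G\cap A_{n_k})\triangle B_{n_k}\big)\le\eps\quad\text{for even }k,\qquad\lambda_{n_k}(G\cap A_{n_k})\le\eps\quad\text{for odd }k.\]
\end{lemma}
\begin{proof}
Let $D_n$ be a finite set determining both $A_n$ and $B_n$. Choose $0<\xi<\omega_1$ with $\bigcup_nD_n\sub\Gamma_\xi$ and consider the labels $u_n=(\xi,D_n,n+1)$. Apply Lemma \ref{lem:nwd} to the images of the measures $\lambda_n$ under the maps $\word_{u_n}$. We get a nowhere dense tree $T$ and $n_0<n_1<\cdots$ such that, for $t_k=u_{n_k}$, the set
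\[Z_k=\{x\in2^\Gamma\colon\word_{t_k}(x)\in T\}\]
satisfies $\lambda_{n_k}(Z_k)\ge1-\eps$. Put $C_{k,1}=B_{n_k}\cap Z_k$ for even $k$ and $C_{k,1}=\emptyset$ for odd $k$. Put $C_{k,0}=(A_{n_k}\cap Z_k)\sm C_{k,1}$ for all $k$. These data satisfy (R1)--(R3), so they form a rule $\eta$ of rank $\xi+1$.

Let $G=\{x\in2^\Gamma\colon x(\eta)=1\}$. By the definition of $K$, inside $K\cap Z_k$ the set $G\cap A_{n_k}$ coincides with $B_{n_k}$ for even $k$ and is empty for odd $k$. Since $\lambda_{n_k}(K\cap Z_k)\ge1-\eps$, we are done.
\end{proof}

\subsection{A lemma on trees}

Let $\Upsilon$ be an infinite set of transfinite sequences, closed under initial segments and ordered by extension. For $u\in\Upsilon$ let $e_u\in\elli(\Upsilon)$ be the characteristic function of $\{v\in\Upsilon\colon v\sub u\}$. The closed linear span of these functions and the constants is a subalgebra of $\elli(\Upsilon)$. It is the space $C(L_\Upsilon)$, where $L_\Upsilon$ is the one-point compactification of $\Upsilon$ with its interval topology. The space $L_\Upsilon$ is scattered and $w(L_\Upsilon)\le|\Upsilon|$.

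Given a non-decreasing function $\rho\colon\Upsilon\to\R$, call a node $u$ \textit{$\rho$-flat} if $\rho(v)=\rho(u)$ for infinitely many immediate successors $v$ of $u$. The following is a special case of Haydon's results \cite{Hay90,Hay99}, and we reproduce his argument.

\begin{lemma}\label{lem:haydon}
Assume that for every bounded non-decreasing $\rho\colon\Upsilon\to\R$ there are $\rho$-flat nodes $u\subsetneq v$ with $\rho(u)=\rho(v)$. Then no equivalent norm on $C(L_\Upsilon)$ is strictly convex or SKK.
\end{lemma}
\begin{proof}
Given an equivalent norm $\trnorm{\cdot}$, put $W_u=\conv\{e_v\colon v\supseteq u\}$ and $\rho(u)=\inf\{\trnorm{f}\colon f\in W_u\}$. The function $\rho$ is bounded and non-decreasing.

Let $u$ be $\rho$-flat. Choose distinct immediate successors $u_n$ of $u$ and $f_n\in W_{u_n}$ with $\trnorm{f_n}\to\rho(u)$. The function $f_n-e_u$ has supremum norm $1$ and vanishes at all nodes not extending $u_n$. These functions are thus disjointly supported, so $f_n\to e_u$ weakly but not in norm. Weak lower semicontinuity of the norm gives $\trnorm{e_u}\le\rho(u)$, and hence $\trnorm{e_u}=\rho(u)=\lim_n\trnorm{f_n}$. After normalising, we see that the norm is not SKK.

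If $u\subsetneq v$ are $\rho$-flat and $\rho(u)=\rho(v)$, then $\trnorm{e_u}=\trnorm{e_v}=\rho(u)$ by the above. The segment joining $e_u$ and $e_v$ lies in $W_u$, so all its points have norm $\rho(u)$. The norm is therefore not strictly convex.
\end{proof}

\section{Main results}

Until the proof of Main Theorem is complete, $K=K_\kappa$ is the space from Section \ref{sec:construction}.

\begin{theorem}\label{thm:lur}
The space $C(K)$ has an equivalent pointwise lsc LUR norm.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:criterion} it is enough to verify (FT). We use the map $r$ from Section \ref{sec:construction} and the countable set $P=\{p_s\colon s\in2^\omega\text{ is eventually }0\}$.

Let $B\sub\Gamma$ be finite. Apply Lemma \ref{lem:closure} to $B$, the empty sequence, and $m=0$, obtaining $E\supseteq B$ and $\tau$. Apply it again to $B$, $\tau$, and $m=|E|$, obtaining $F\supseteq B$ and $\tau'\supseteq\tau$. Let $s$ be $\tau'$ followed by zeros, and put $p=p_s$.

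Since $s$ extends $\tau$, every point $x_E^p$ is quiet over $E$. So (T1) follows from Lemma \ref{lem:quiet}(i). Since $s$ extends $\tau'$, every point of $H(p,|E|)$ is quiet over $F$. So (T2) follows from Lemma \ref{lem:quiet}(ii).
\end{proof}

\begin{theorem}\label{thm:grothendieck}
The space $C(K)$ is Grothendieck.
\end{theorem}
\begin{proof}
Suppose otherwise. Then there is a weak* null sequence $\seq{\mu_n}{n\in\omega}$ in $C(K)^*$ with no weakly null subsequence. By Lemma \ref{lem:splitting} we may assume that $\mu_n=\nu_n+\vartheta_n$, where the measures $\nu_n$ are concentrated on pairwise disjoint Borel sets and the measures $\vartheta_n$ converge weakly. The sequence $\seq{\nu_n}{n\in\omega}$ is then weak* convergent. No subsequence of it tends to $0$ in norm: along such a subsequence the measures $\mu_n$ would converge weakly, necessarily to $0$. We may therefore assume that $\|\nu_n\|$ tends to a positive limit. Normalising, passing to a subsequence, and possibly changing all signs, we arrive at a weak* convergent sequence of measures $\nu_n$, concentrated on pairwise disjoint Borel sets, with $\|\nu_n\|=1$ and $\nu_n^+(K)\ge1/2$. We view them as measures on $2^\Gamma$.

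Let $\eps=1/20$. By Lemma \ref{lem:disjoint}, after passing to a further subsequence, there are pairwise disjoint clopen sets $A_n\sub2^\Gamma$ with $|\nu_n|(A_n)>1-\eps$. Then $\nu_n^+(A_n)>1/2-\eps$, so by regularity there are clopen sets $B_n\sub A_n$ with $\nu_n(B_n)>1/2-\eps$. Apply Lemma \ref{lem:separation} with $\lambda_n=|\nu_n|$ to get $G$ and $n_0<n_1<\cdots$. For even $k$ we have
\[\nu_{n_k}(G)\ge\nu_{n_k}(B_{n_k})-|\nu_{n_k}|\big((G\cap A_{n_k})\triangle B_{n_k}\big)-|\nu_{n_k}|\big(2^\Gamma\sm A_{n_k}\big)>\tfrac12-3\eps=\tfrac7{20}.\]
For odd $k$ we have
\[|\nu_{n_k}(G)|\le|\nu_{n_k}|(G\cap A_{n_k})+|\nu_{n_k}|\big(2^\Gamma\sm A_{n_k}\big)\le2\eps=\tfrac2{20}.\]
As $G$ is clopen, this contradicts weak* convergence.
\end{proof}

\begin{proposition}\label{prop:separable}
The space $K_\frakc$ is separable.
\end{proposition}
\begin{proof}
For an eventually zero $s\in2^\omega$ and $l\in\omega$ let
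\[Y_{s,l}=\{y\in2^\Gamma\colon y\rstr I(t)=p_s\rstr I(t)\text{ whenever }\ell(t)>l\}.\]
This is a Cantor cube of weight $\frakc$, so it has a countable dense subset $Y_{s,l}'$. We show that the countable set $\bigcup_{s,l}r[Y_{s,l}']$ is dense in $K$.

Let $x\in K$ and let $B\sub\Gamma$ be finite. By Lemma \ref{lem:closure} there are a finite $E\supseteq B$ and an eventually zero $s$ such that $y=x_E^{p_s}$ is quiet over $E$. For large $l$ we have $y\in Y_{s,l}$. Fix such $l$ and choose $z\in Y_{s,l}'$ which agrees with $y$ on $E$ and on the finitely many blocks $I(t_k^\eta)$ with $\eta\in E$ a rule and $k\le l$. For $k>l$ the two points agree on $I(t_k^\eta)$ as well, because $\ell(t_k^\eta)\ge k$. Hence $z$ is quiet over $E$, and Lemma \ref{lem:quiet}(i) gives $r(z)\rstr B=x\rstr B$.
\end{proof}

Following Seever \cite{See68}, a Boolean algebra has \textit{property (I)} if, whenever $\seq{A_{k,i}}{k\in\omega,\ i\in2}$ are pairwise disjoint elements, some element lies above every $A_{k,1}$ and is disjoint from every $A_{k,0}$. The algebras $\wp(\omega)$ and $\wp(\omega)/Fin$ have this property.

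\begin{proposition}\label{prop:quotients}
If $\aA$ has property (I) and $|\aA|\le\kappa$, then $St(\aA)$ embeds into $K_\kappa$. Consequently, $C(St(\aA))$ is isometric to a quotient of $C(K_\kappa)$.
\end{proposition}
\begin{proof}
We define continuous maps $h_\gamma\colon St(\aA)\to2$ by recursion on the layers. For $\gamma\in\Lambda_0$ let them run through the characteristic functions of all clopen sets. For $\gamma$ in a block put $h_\gamma=0$. If $\eta$ is a rule of rank $\xi$, then the preimages $A_{k,i}$ of the sets $C_{k,i}^\eta$ under the map $\seq{h_\gamma}{\gamma\in\Gamma_\xi}$ are pairwise disjoint and clopen. By (I), there is a continuous $h_\eta$ equal to $i$ on each $A_{k,i}$. The map $\seq{h_\gamma}{\gamma\in\Gamma}$ is a continuous injection of $St(\aA)$ into $K_\kappa$. The second statement follows from the Tietze extension theorem.
\end{proof}

Theorems \ref{thm:lur} and \ref{thm:grothendieck}, together with Propositions \ref{prop:separable} and \ref{prop:quotients}, prove Main Theorem.

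\medskip

We turn to small spaces without good renormings. In the first part of the following proof, the choice of the sets $X_\delta$ comes from Shelah's construction of partial squares \cite{She91}, and the choice of $E^*$ is his club guessing argument \cite{She94}. The second part uses non-meagre sets of branches, in the spirit of the construction of a Suslin tree in \cite{MHD04}.

\begin{theorem}\label{thm:small}
There is a scattered compact space $L$ with $w(L)\le\min\{\omega_3,\non(\mM)\}$ such that $C(L)$ has no equivalent strictly convex norm and no equivalent SKK norm.
\end{theorem}
\begin{proof}
It suffices to construct two trees satisfying the assumption of Lemma \ref{lem:haydon}: one of size at most $\omega_3$, and, when $\non(\mM)<\omega_3$, one of size at most $\non(\mM)$.

\medskip

\textit{A tree of size at most $\omega_3$.} Fix surjections $\pi_\gamma\colon\omega_2\to\gamma$ for $0<\gamma<\omega_3$. Let $S$ be the set of ordinals below $\omega_3$ of cofinality $\omega_1$. For $\delta\in S$ fix a club $D_\delta$ in $\delta$ of order type $\omega_1$ with $0\notin D_\delta$. For each $\gamma\in D_\delta$, the equality $\pi_\delta[j]\cap\gamma=\pi_\gamma[j]$ holds for club many $j<\omega_2$. Intersecting $\omega_1$ clubs, we find $j_\delta<\omega_2$ such that the set $X_\delta=\pi_\delta[j_\delta]$ contains $D_\delta$ and
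\[X_\delta\cap\gamma=\pi_\gamma[j_\delta]\quad\text{for all }\gamma\in D_\delta.\]
Note that $|X_\delta|=\omega_1$.

There is a club $E^*\sub\omega_3$ such that for every club $E\sub\omega_3$ some limit point $\delta\in S$ of $E^*$ satisfies $X_\delta\cap E^*\sub E$. Indeed, otherwise we can build a decreasing sequence of clubs $\seq{E_i}{i<\omega_2}$ such that $X_\delta\cap E_i\not\sub E_{i+1}$ for every limit point $\delta\in S$ of $E_i$. If $\delta\in S$ is a limit point of the club $\bigcap_iE_i$, then the sets $X_\delta\cap E_i$ form a strictly decreasing sequence of length $\omega_2$. This is impossible, as $|X_\delta|=\omega_1$.

Identifying sets of ordinals with their increasing enumerations, put
\[\Upsilon=\{X_\delta\cap E^*\cap\gamma\colon\delta\in S,\ \gamma<\omega_3\}.\]
Let $\rho\colon\Upsilon\to\R$ be non-decreasing. For $0<\gamma<\omega_3$ and $j<\omega_2$ write $u_{\gamma,j}=(\pi_\gamma[j]\cap E^*)\cup\{\gamma\}$. If $u_{\gamma,j}$ is a node of $\Upsilon$ which is not $\rho$-flat, then only finitely many $\beta>\gamma$ satisfy
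\[u_{\gamma,j}\cup\{\beta\}\in\Upsilon\quad\text{and}\quad\rho(u_{\gamma,j}\cup\{\beta\})=\rho(u_{\gamma,j}).\]
Let $h(\gamma)<\omega_3$ bound all these $\beta$, for all such $j$. Let $E$ be the club of those $\beta<\omega_3$ for which $h(\gamma)<\beta$ whenever $0<\gamma<\beta$. Take a limit point $\delta\in S$ of $E^*$ with $X_\delta\cap E^*\sub E$.

The function $\gamma\mapsto\rho(X_\delta\cap E^*\cap\gamma)$ is non-decreasing on $\delta$. As $\delta$ has uncountable cofinality, it has a constant value $c$ on some interval $[\gamma_0,\delta)$. The set $D_\delta\cap E^*$ is unbounded in $\delta$. For any $\gamma\ge\gamma_0$ in this set, the node $u=X_\delta\cap E^*\cap(\gamma+1)$ equals $u_{\gamma,j_\delta}$. Let $\beta$ be the least element of $X_\delta\cap E^*$ above $\gamma$. Then $u\cup\{\beta\}\in\Upsilon$ and $\rho(u\cup\{\beta\})=\rho(u)=c$. Moreover $\beta\in E$, so $\beta>h(\gamma)$. Hence $u$ must be $\rho$-flat. Two different choices of $\gamma$ give the nodes required in Lemma \ref{lem:haydon}.

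\medskip

\textit{A tree of size at most $\non(\mM)$.} Assume that $\lambda=\non(\mM)$ is $\omega_1$ or $\omega_2$. Now fix surjections $\pi_\gamma\colon\omega_1\to\gamma$ for $0<\gamma<\lambda$ and put
\[\mathcal S=\{\pi_\gamma[j]\colon0<\gamma<\lambda,\ 0<j<\omega_1\}.\]
This is a family of $\lambda$ countable subsets of $\lambda$. For any countably many functions from $\lambda$ to $\lambda$, some $a\in\mathcal S$ contains $0$ and is closed under all of them: first choose $\gamma>0$ closed under them, and then a suitable $j$. For each $a\in\mathcal S$ fix a non-meagre set $Z_a\sub a^\omega$ of size at most $\lambda$, where $a$ is discrete.

Assign to each pair $(\beta,n)\in\lambda\times\omega$ an ordinal in $(\beta,\lambda)$, and to each pair $(a,z)$ with $a\in\mathcal S$ and $z\in Z_a$ an ordinal in $(\sup a,\lambda)$, all these ordinals being distinct. Define sequences $u_\alpha\in\omega^{<\omega_1}$ for $\alpha<\lambda$ recursively, as follows.
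\begin{itemize}[itemsep=1mm]
\item If $\alpha$ is assigned to $(\beta,n)$, let $u_\alpha=u_\beta{}^\frown n$.
\item If $\alpha$ is assigned to $(a,z)$, let $u_\alpha=\bigcup_kv_k(z)$. Here $v_0(z)=\emptyset$, while $v_{k+1}(z)=u_{z(k)}$ if $u_{z(k)}\supseteq v_k(z)$, and $v_{k+1}(z)=v_k(z)$ otherwise.
\item For all other $\alpha$, in particular for $\alpha=0$, let $u_\alpha=\emptyset$.
\end{itemize}
Let $\Upsilon$ consist of all initial segments of the sequences $u_\alpha$. Then $|\Upsilon|\le\lambda$.

Let $\rho\colon\Upsilon\to\R$ be bounded and non-decreasing. The sets
\[O_n=\{u\in\Upsilon\colon\rho(v)<\rho(u)+2^{-n}\text{ for all }v\in\Upsilon\text{ extending }u\}\]
are closed under extension in $\Upsilon$. Since $\rho$ is bounded, every node has an extension in $O_n$. So there are functions $g_n\colon\lambda\to\lambda$ with $u_\beta\sub u_{g_n(\beta)}\in O_n$ for all $\beta$. Take $a\in\mathcal S$ containing $0$ and closed under every $g_n$.

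Define $v_k(z)$ by the above formula for all $z\in a^\omega$. It depends only on $z\rstr k$ and equals $u_\beta$ for some $\beta\in a$. If $z(k)=g_n(\beta)$, then $v_{k+1}(z)\in O_n$. Hence the set of those $z$ for which some $v_k(z)$ lies in $O_n$ is open and dense in $a^\omega$. Some $z\in Z_a$ belongs to all these sets. If $\alpha$ is assigned to $(a,z)$, then $u_\alpha\in\bigcap_nO_n$, so $\rho$ is constant on the extensions of $u_\alpha$. Each $u_\beta$ has infinitely many immediate successors, and $u_\alpha{}^\frown0$ is again of the form $u_\beta$. Thus $u_\alpha$ and $u_\alpha{}^\frown0$ are $\rho$-flat and $\rho$ takes the same value at both.
\end{proof}

\section{Concluding remarks}

We close with two corollaries and two questions.

\subsection{Topological and Boolean properties}

A compact space $K$ has the \textit{Namioka property} if for every Baire space $Z$ and every separately continuous $f\colon Z\times K\to\R$ there is a dense $G_\delta$-set $Z_0\sub Z$ such that $f$ is continuous at each point of $Z_0\times K$. Deville and Godefroy \cite{DG93} proved that this holds whenever $C(K)$ has an equivalent pointwise lsc LUR norm. If $C(K)$ is Grothendieck, then $K$ has no non-trivial convergent sequences. Main Theorem therefore has a purely topological consequence.

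\begin{corollary}
There is an infinite separable compact space which has the Namioka property and contains no non-trivial convergent sequences.
\end{corollary}

Since LUR norms pass to subspaces, $C(K_\kappa)$ contains no copy of $\elli$. By Alexandrov's theorem quoted in the introduction, the clopen algebra of $K_\kappa$ fails the Subsequential Interpolation Property. That property is also a standard way to obtain the \textit{Nikodym property}, which says that pointwise bounded sequences of bounded finitely additive measures on the algebra are norm bounded. The error in Lemma \ref{lem:separation} is a fixed fraction of the total variation, so our argument does not apply to unbounded sequences of measures.

\begin{question}
Is there an infinite Boolean algebra $\aA$ with the Nikodym property such that $C(St(\aA))$ is Grothendieck and has a LUR renorming?
\end{question}

\subsection{Cardinal characteristics}

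In \cite{MSZ26}, the cardinals $\mathfrak{sc}$, $\mathfrak{wmlur}$, and $\mathfrak{skk}$ are defined as the least weight of a compact space $L$ for which $C(L)$ has no strictly convex, no wMLUR, and no SKK renorming, respectively. As wMLUR norms are strictly convex, Theorem \ref{thm:small} yields the following.

\begin{corollary}
Each of the cardinals $\mathfrak{sc}$, $\mathfrak{wmlur}$, and $\mathfrak{skk}$ is at most $\min\{\omega_3,\non(\mM)\}$.
\end{corollary}

The bound $\non(\mM)$ answers \cite[Question 5.7]{MSZ26} positively. Martin's axiom is consistent with $\frakc>\omega_3$, so it does not imply that any of the three cardinals equals $\frakc$. This answers \cite[Question 5.5]{MSZ26} negatively. Our choice of the club $E^*$ needs a regular cardinal strictly between $\omega_1$ and the size of the tree, which suggests a final question.

\begin{question}
Can $\omega_3$ be replaced by $\omega_2$ in Theorem \ref{thm:small}?
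\end{question}

\end{document}
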